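\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Minimum-change Chung-Feller theorems for every rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"utze, Standke and Wiechert proved the Chung-Feller theorem by a bijection that adds one flaw to a Dyck path while changing only two of its steps.
We extend their theorem to paths with any number $a$ of up-steps and $b$ of down-steps, where flaws are measured against the line through the two endpoints.
We treat both usual ways of counting flaws, by up-steps and by lattice points.
For each of them we construct an explicit injection from the paths with $e+1$ flaws to the paths with $e$ flaws that changes exactly two steps.
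For coprime $a$ and $b$ all these injections are bijections, and for other values we determine which of them are.
The bijection of M\"utze, Standke and Wiechert is the case $(a,b)=(k+1,k)$ of the first construction.
In the coprime case this construction can be iterated in constant time per path.
As applications, for coprime $n$ and $a$ we partition two consecutive levels of the $(n-1)$-cube into $\frac1n\binom na$ isomorphic trees, and the Johnson graph $J(n,a)$ into cycles of length~$n$.
\end{abstract}

\maketitle

\section{Introduction}

The Chung-Feller theorem \cite{Mac09,CF49} says that among the paths with $k$ steps $(1,1)$ and $k$ steps $(1,-1)$, the number of up-steps below the line $y=0$ is uniformly distributed on $\{0,1,\ldots,k\}$.
It belongs to a family of results about paths of arbitrary rational slope, which we now recall.

Fix integers $a,b\geq 1$ and put
\[
 n:=a+b,\qquad g:=\gcd(a,b),\qquad p:=b/g,\qquad q:=a/g,\qquad w:=p+q=n/g.
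\]
Let $L$ be the set of words $x=x_1\cdots x_n$ with $a$ letters $\U$ and $b$ letters $\D$.
We draw $x$ as a path from $(0,0)$ to $(n,0)$ with steps $\U=(1,p)$ and $\D=(1,-q)$.
Its points are numbered $1,\ldots,n+1$, so step $i$ leads from point $i$ to point $i+1$.
The \emph{height} $h_i(x)$ of point $i$ is its second coordinate, and we also call it the height of step $i$.
A step of negative height is a \emph{flaw}.
We write $u(x)$ and $d(x)$ for the numbers of $\U$-steps and $\D$-steps that are flaws, and we define
\begin{align*}
 X^e&:=\{x\in L\mid x_1=\U,\ u(x)=e\}, && 0\leq e\leq a-1,\\
 Y^j&:=\{x\in L\mid x_1=\D,\ d(x)=j\}, && 0\leq j\leq b-1,\\
 F^r&:=\{x\in L\mid u(x)+d(x)=r\}, && 0\leq r\leq n-1.
\end{align*}
Thus $F^r$ consists of the paths with exactly $r$ points strictly below the line $y=0$, and $X^0=F^0$ is the set of \emph{rational Dyck paths}.

\begin{theorem}[cf.~\cite{Biz54,Spi56,Huq09}]\label{thm:cycle}
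If $a$ and $b$ are coprime, then each of the sets $X^e$, $Y^j$ and $F^r$ has size $C_{a,b}:=\frac1n\binom na$.
\end{theorem}

For $(a,b)=(k+1,k)$, the statement about the sets $X^e$ is the Chung-Feller theorem, and for $(a,b)=(mk+1,k)$ it is the analogue for the Fuss-Catalan numbers (see Section~\ref{sec:results}).
Huq \cite{Huq09} treats all three statistics by distinguishing `special vertices' of a path.
For $g>1$ the sets $F^r$ have different sizes, which were determined by Firoozi, Jedwab and Rattan~\cite{FJR24}.

The usual proof of Theorem~\ref{thm:cycle} is a version of the cycle lemma \cite{DM47}.
The points $1,\ldots,n$ of a path have distinct heights, so a cyclic shift of the word can produce any desired number of flaws.
Such a shift may change nearly every letter.
For the classical case, M\"utze, Standke and Wiechert showed that changing two letters is enough, and clearly one is not.

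\begin{theorem}[\cite{MSW18}]\label{thm:msw}
If $(a,b)=(k+1,k)$ and $0\leq e\leq k-1$, then there is a bijection from $X^e$ to $X^{e+1}$ under which every path differs from its image in exactly two positions.
\end{theorem}

M\"utze, Nummenpalo and Walczak \cite{MNW21} later gave a shorter proof of the underlying path partition, and they used it to show that the odd graphs other than the Petersen graph are Hamiltonian.
Both papers deal with steps $\pm1$.
We are not aware of an earlier result of this kind for any other slope, or for the sets $F^r$.

\subsection{Our results}\label{sec:results}

We prove minimum-change theorems for all $a$ and $b$, both for the sets $X^e$ and for the sets $F^r$.

The mapping $f$ for the sets $X^e$ is defined as follows (see Table~\ref{tab:f}).
Given $x\in X^e$ with $e\leq a-2$, put
\begin{equation}\label{eq:j}
 j:=\lceil p(e+1)/q\rceil-1 .
\end{equation}
Among the $\D$-steps of $x$ with height in $[0,w)$, let $t$ be the position of the $(j-d(x)+1)$-th one from the left.
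We will see that this step exists.
Let $s$ be the position of the last $\U$-step to the left of $t$ with height in $[0,w)$; the first step is always a candidate.
Then $f(x)$ is obtained by exchanging the steps $s$ and $t$.
We let $X^e_*$ be the set of those $x\in X^e$ for which $s>1$.

\begin{theorem}\label{thm:steps}
For all $a,b\geq 1$ and $0\leq e\leq a-2$, the mapping $f$ is a bijection from $X^e_*$ to $X^{e+1}$, and $x$ and $f(x)$ differ in exactly two positions.
We have $X^e_*=X^e$ if and only if $q$ does not divide $e+1$.
In particular, for coprime $a$ and $b$ the mapping $f$ is a bijection from $X^e$ to $X^{e+1}$ for every $0\leq e\leq a-2$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c|c}
$e$ & path & heights of the steps & $j$ & $(s,t)$\\ \hline
0 & $\U\U\U\U\U\D\D\D$ & $0,3,6,9,12,15,10,5$ & 0 & $(3,8)$\\
1 & $\U\U\D\U\U\D\D\U$ & $0,3,6,1,4,7,2,-3$ & 1 & $(5,6)$\\
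2 & $\U\U\D\U\D\U\D\U$ & $0,3,6,1,4,-1,2,-3$ & 1 & $(4,5)$\\
3 & $\U\U\D\D\U\U\D\U$ & $0,3,6,1,-4,-1,2,-3$ & 2 & $(2,7)$\\
4 & $\U\D\D\D\U\U\U\U$ & $0,3,-2,-7,-12,-9,-6,-3$ & &
\end{tabular}
\medskip
\caption{Repeated application of $f$ for $(a,b)=(5,3)$, where $p=3$, $q=5$ and $w=8$.}
\label{tab:f}
\end{table}

To compare this with Theorem~\ref{thm:msw}, take a path with $mk$ steps $(1,1)$ and $k$ steps $(1,-m)$, prepend a letter $\U$, and view the result as an element of $L$ for $(a,b)=(mk+1,k)$.
A step of the original path that starts on the line $y=\ell$ and comes after $i$ down-steps receives the height $k(\ell+1)-i$.
Here $0\leq i\leq k$, with $i>0$ if $\ell<0$ and $i<k$ if $\ell>0$.
So the height is negative exactly if $\ell<0$, and it lies in $[0,w)$ exactly if $0\leq\ell\leq m$.
Hence $X^e$ corresponds to the paths with $e$ up-steps below the line $y=0$, and \eqref{eq:j} becomes $j=\lfloor e/m\rfloor$.
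For $m=1$, the number $j-d(x)$ counts the down-steps starting on the line $y=0$, and $f$ is precisely the bijection of~\cite{MSW18}.

Our second theorem counts flaws by lattice points, and it needs a different construction.

\begin{theorem}\label{thm:points}
For all $a,b\geq 1$ and $0\leq r\leq n-2$, there is an injection from $F^{r+1}$ to $F^r$ under which every path differs from its image in exactly two positions.
It is a bijection if and only if $w$ does not divide $r+1$.
In particular, for coprime $a$ and $b$ it is a bijection for every $0\leq r\leq n-2$.
\end{theorem}

The injection is explicit (see Section~\ref{sec:Phi}).
Theorem~\ref{thm:points} implies that $|F^r|$ is constant on blocks of $w$ consecutive values of $r$ and drops from each block to the next.
This consequence is due to Firoozi, Jedwab and Rattan \cite{FJR24}; what is new is that two changes suffice.
Both of our theorems are optimal: whenever two consecutive classes have the same size they are matched with the smallest possible change, and otherwise all of the smaller class is matched in this way.
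We do not know whether Theorem~\ref{thm:points} extends to paths with three or more different step sizes.

The proof of Theorem~\ref{thm:steps} takes from \cite{MSW18} the idea of flipping the two steps one after the other.
Selecting the flipped step by counting also underlies the lexical matchings of Kierstead and Trotter~\cite{KT88}.
The identities used in \cite{MSW18} pair up-steps with down-steps on the same level, and such a pairing is not available for general slopes.
We replace them by four inequalities (Lemma~\ref{lem:balance}), which also give a short proof of Theorem~\ref{thm:msw}.

\subsubsection{Efficient algorithms}

A mapping that changes two letters at a time is a natural building block for Gray codes (see the survey \cite{Mut23}), provided that the two positions can be found quickly.
In \cite{MSW18} they are found by a recursion on Dyck subpaths.
We obtain the same bounds for all coprime parameters by a method based on two stacks.
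As usual, arithmetic on numbers with $\cO(\log n)$ bits takes constant time.

\begin{theorem}\label{thm:algo}
There is an algorithm that, given coprime $a,b$ and $x\in X^e$, generates each of the paths $f(x),f^2(x),\ldots,f^{a-1-e}(x)$ from its predecessor in time $\cO(1)$.
It uses $\cO(n)$ time for initialization and $\cO(n)$ space.
\end{theorem}

\subsubsection{Applications}

Call a pair of integers $(e,j)$ with $0\leq e<a$ and $0\leq j<b$ a \emph{cell} if
\begin{equation}\label{eq:cell}
 pe<q(j+1)\qquad\text{and}\qquad qj<p(e+1),
\end{equation}
that is, if the open intervals $(pe,p(e+1))$ and $(qj,q(j+1))$ intersect.
Let $T_{a,b}$ be the graph with vertices $\xi_0,\ldots,\xi_{a-1},\eta_0,\ldots,\eta_{b-1}$ and an edge $\xi_e\eta_j$ for each cell $(e,j)$.
For coprime $a$ and $b$ it is a tree, as we will see.
\emph{Level $i$} of the hypercube $Q_{n-1}$ is the set of its bitstrings with $i$ ones.

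\begin{theorem}\label{thm:trees}
For coprime $a$ and $b$, the union of the levels $a-1$ and $a$ of $Q_{n-1}$ can be partitioned into $C_{a,b}$ copies of $T_{a,b}$, each of which has exactly one edge in each of the $n-1$ coordinate directions.
\end{theorem}

The tree $T_{k+1,k}$ is a path with $2k$ edges, so in this case every copy joins a bitstring to its complement.
This is the partition from which the cycle factors of the odd graph and the middle levels graph are built in~\cite{MSW18}.

The \emph{Johnson graph} $J(n,a)$ has the $a$-element subsets of $\{1,\ldots,n\}$ as vertices, two of them being adjacent if they share $a-1$ elements.

\begin{theorem}\label{thm:johnson}
If $n\geq 3$, $1\leq a<n$ and $\gcd(n,a)=1$, then the vertex set of $J(n,a)$ can be partitioned into cycles of length $n$.
\end{theorem}

The wreath conjecture of Baranyai and Katona (see \cite{PT25}) predicts such a partition in which every cycle consists of the intervals of length $a$ in some cyclic order of $\{1,\ldots,n\}$.
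Our cycles do not have this form in general, so Theorem~\ref{thm:johnson} confirms only a consequence of that conjecture.

\section{Proofs}

We first collect the lemmas behind the two constructions, and then prove Theorems~\ref{thm:steps}--\ref{thm:johnson}.
None of the earlier results mentioned above is needed.
We constantly use that exchanging a $\U$-step at position $s$ with a $\D$-step at position $t>s$ lowers the points $s+1,\ldots,t$ by $w$ and leaves all other points in place.

\subsection{Combinatorial properties of the mapping $f$}\label{sec:f}

For a real number $\lambda$, let $u_\lambda(x)$ and $d_\lambda(x)$ be the numbers of $\U$-steps and $\D$-steps of $x$ with height less than $\lambda$.
In particular, $u=u_0$ and $d=d_0$.
The first lemma compares these quantities.

\begin{lemma}\label{lem:balance}
Let $x\in L$.
\begin{enumerate}[(i)]
\item We have $q\,d(x)\leq p\,u(x)$, with strict inequality if $x$ has a flaw.
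\item If $x_1=\U$, then $p\,(u(x)+1)\leq q\,d_w(x)$.
\item If $x_1=\D$, then $q\,(d(x)+1)\leq p\,u(x)$.
\item We have $p\,u_{-w}(x)\leq q\,d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda$, and let the \emph{contribution} of step $i$ be $|\min\{h_{i+1},\lambda\}-\min\{h_i,\lambda\}|$, the vertical extent of its part below the line $y=\lambda$.
As $h_1=h_{n+1}$, the $\U$-steps contribute as much in total as the $\D$-steps.
A $\U$-step contributes at most $p$, and a $\D$-step at most $q$.

Take $\lambda=0$.
The only $\U$-steps that contribute are flaws, and every $\D$-step that is a flaw contributes $q$.
If $x$ has a flaw, then the step preceding the first flaw is a further $\D$-step with positive contribution.
If $x_1=\D$, then this contribution is $q$.
This proves (i) and (iii).

Take $\lambda=p$.
Every $\U$-step of height at most $0$ contributes $p$, and if $x_1=\U$ there are at least $u(x)+1$ of them.
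Only $\D$-steps of height less than $p+q=w$ contribute.
This proves (ii).

Take $\lambda=-q$.
Every $\U$-step of height less than $-w$ contributes $p$, and only $\D$-steps of negative height contribute.
This proves (iv).
\end{proof}

In a path $x\in L$ starting with $\U$, we call the $\D$-steps with height in $[0,w)$ \emph{active}.
In a path $y\in L$ starting with $\D$, we call the $\U$-steps with height in $[-w,0)$ \emph{active}.
If $y$ arises from $x$ by exchanging the steps $1$ and $t$, then $h_t(y)=h_t(x)-w$, so step $t$ is active in $x$ if and only if it is active in $y$.
If it is active, we say that $x$ and $y$ are \emph{linked at $t$}.
The next lemma describes how the number of flaws depends on the choice of $t$.

\begin{lemma}\label{lem:link}
Let $x$ start with $\U$, let $y$ start with $\D$, and suppose that they are linked at $t$.
\begin{enumerate}[(i)]
\item If $t$ is the $i$-th active step of $x$ from the left, then $d(y)=d(x)+i-1$.
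\item If $t$ is the $i$-th active step of $y$ from the left, then $u(x)=u(y)-i$.
\end{enumerate}
Consequently, $x$ is linked to a path in $Y^j$ if and only if $d(x)\leq j<d_w(x)$, and $y$ is linked to a path in $X^e$ if and only if $u_{-w}(y)\leq e<u(y)$.
In both cases that path is unique.
\end{lemma}

\begin{proof}
Step $1$ is never a flaw, and the steps to the right of $t$ have the same letters and heights in both paths.
The steps $2,\ldots,t-1$ have the same letters and are lower by $w$ in $y$.
Among them, the $\D$-steps that are flaws in $y$ but not in $x$ are the active steps of $x$, and the $\U$-steps that are flaws in $y$ but not in $x$ are the active steps of $y$.
Step $t$ is not a flaw in $x$, and in $y$ it is a $\U$-step and a flaw.
This gives (i) and (ii).
The rest follows because $x$ has $d_w(x)-d(x)$ active steps and $y$ has $u(y)-u_{-w}(y)$ active steps.
\end{proof}

Together, the two lemmas give a perfect matching for every cell.

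\begin{lemma}\label{lem:matching}
Let $0\leq e<a$ and $0\leq j<b$.
\begin{enumerate}[(i)]
\item If $(e,j)$ is a cell, then the links form a perfect matching between $X^e$ and $Y^j$.
\item If $pe=q(j+1)$, then the links form a matching between $X^e$ and $Y^j$ that covers $X^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:link} the links always form a matching, so it remains to check which paths are covered.
Let $(e,j)$ be a cell, $x\in X^e$ and $y\in Y^j$.
Lemma~\ref{lem:balance} and \eqref{eq:cell} give
\begin{align*}
 q\,d(x)&\leq pe<q(j+1), & q\,d_w(x)&\geq p(e+1)>qj,\\
 p\,u_{-w}(y)&\leq qj<p(e+1), & p\,u(y)&\geq q(j+1)>pe.
\end{align*}
Hence $d(x)\leq j<d_w(x)$ and $u_{-w}(y)\leq e<u(y)$, and Lemma~\ref{lem:link} proves (i).
In case (ii) we have $e>0$, so every $x\in X^e$ has a flaw and satisfies $q\,d(x)<pe=q(j+1)$.
The inequality $q\,d_w(x)>qj$ holds as before, so $x$ is covered.
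\end{proof}

For the rest of this subsection let $a$ and $b$ be coprime, so $p=b$ and $q=a$.
The numbers $pe$ with $0<e<a$ and $qj$ with $0<j<b$ are then distinct.
They cut the interval $(0,ab)$ into $n-1$ pieces, one for each cell.
Reading the pieces from left to right orders the cells as
\[
 c_1=(0,0),\ c_2,\ \ldots,\ c_{n-1}=(a-1,b-1).
\]
The successor of $(e,j)$ is $(e+1,j)$ if $p(e+1)<q(j+1)$, and it is $(e,j+1)$ otherwise.
Each cell after the first attaches one new vertex to $T_{a,b}$, so this graph is a tree.

Let $H$ be the graph on $L$ that is the union of the perfect matchings from Lemma~\ref{lem:matching}~(i).
Since $T_{a,b}$ is a tree, every component of $H$ is a copy of $T_{a,b}$, with one vertex $x^e$ in each set $X^e$ and one vertex $y^j$ in each set $Y^j$.
Fix a component, and for $c_i=(e,j)$ let $t_i$ be the position at which $x^e$ and $y^j$ are linked.
Lemma~\ref{lem:link} yields the following two rules.
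\begin{itemize}
\item[(L)] If $c_{i+1}=(e+1,j)$, then $t_{i+1}$ is the nearest active step of $y^j$ to the left of $t_i$.
Equivalently, it is the nearest $\U$-step of $x^e$ to the left of $t_i$ with height in $[0,w)$, and it is not the first step.
The path $x^{e+1}$ arises from $x^e$ by exchanging the steps $t_{i+1}$ and $t_i$, which lowers the points $t_{i+1}+1,\ldots,t_i$ by $w$.
\item[(R)] If $c_{i+1}=(e,j+1)$, then $t_{i+1}$ is the nearest $\D$-step of $x^e$ to the right of $t_i$ with height in $[0,w)$.
The path $y^{j+1}$ arises from $y^j$ by exchanging the steps $t_i$ and $t_{i+1}$, which lowers the points $t_i+1,\ldots,t_{i+1}$ by $w$.
\end{itemize}

The following lemma shows that no position is used twice within a component.
For the example in Table~\ref{tab:f}, the sequence of positions is $(8,3,6,5,4,7,2)$.

\begin{lemma}\label{lem:perm}
The sequence $(t_1,\ldots,t_{n-1})$ is a permutation of $\{2,\ldots,n\}$.
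\end{lemma}

\begin{proof}
By (L) and (R), the height of each point is non-increasing along $x^0,x^1,\ldots$ and along $y^0,y^1,\ldots$.
Let $i<n-1$, $c_i=(e,j)$ and $t:=t_i$.
It suffices to show that $t$ does not occur later in the sequence.

If (L) applies, then all later cells $(e',j')$ have $e'>e$.
Hence $h_t(x^{e'})\leq h_t(x^e)-w<0$, and $t$ is not active in $x^{e'}$.

If (R) applies, then all later cells $(e',j')$ have $j'>j$.
An active step of a path starting with $\D$ ends at a height in $[-q,p)$.
Hence $h_{t+1}(y^{j'})\leq h_{t+1}(y^j)-w<-q$, and $t$ is not active in $y^{j'}$.
\end{proof}

\subsection{Combinatorial properties of the mapping $\Phi$}\label{sec:Phi}

Applying $f$ may move several points below the line $y=0$ at once.
For Theorem~\ref{thm:points} we need an exchange that moves exactly one.
It is convenient to construct it for paths that end slightly below the line.
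So in this subsection only, the step sizes $p$ and $q$ are real numbers with
\begin{equation}\label{eq:real}
 0<p\leq q\qquad\text{and}\qquad -p\leq pa-qb<0,
\end{equation}
and again $w:=p+q$.

A point is \emph{low} if its height is negative, and \emph{high} otherwise.
A step is low if it starts at a low point.
The points of a path split into maximal \emph{runs} of high points and of low points.
The first run is high and the last run is low.
The first point of any high run has height less than $p$.

A \emph{crossing} is a step from a high point to a low point, so it is a $\D$-step with height in $[0,q)$.
A \emph{marked path} is a pair $(x,c)$, where $x\in L$ and $c$ is the position of a crossing of $x$.
Its \emph{rank} is the number of low $\D$-steps of $x$ plus the number of crossings to the left of $c$.
Let $P$ be the high run ending with point $c$, and let $N$ be the low run beginning with point $c+1$.
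An \emph{upper step} of $(x,c)$ is a $\D$-step that starts in $P$ and has height in $[q,w)$.
A \emph{lower step} of $(x,c)$ is a $\D$-step that starts in $N$ and has height in $[-p,0)$.

The next lemma adds one low step to a marked path without changing its rank.

\begin{lemma}\label{lem:Phi}
There is a bijection $\Phi$ from the marked paths $(x,c)$ with $c\neq 1$ to the marked paths $(x',c')$ with $c'\neq n$, with the following properties.
If $\Phi(x,c)=(x',c')$, then $x$ and $x'$ differ in exactly two positions, $x'$ has exactly one more low step than $x$, and $(x,c)$ and $(x',c')$ have the same rank.
\end{lemma}

\begin{proof}
Let $(x,c)$ be a marked path with $c\neq 1$.
We define positions $s<z\leq t$.
If there is an upper step, let $z=t$ be the first one.
Otherwise put $z:=c$, and let $t$ be the last lower step, or $t:=c$ if there is none.
In all cases $z\geq 2$, $z\in P$ and $h_z(x)\in[0,w)$.
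Let $s$ be the last point to the left of $z$ with height less than $w$.

We claim that step $s$ is a $\U$-step.
If $s<z-1$, this holds because $h_s<w\leq h_{s+1}$.
If $s=z-1$ and step $s$ were a $\D$-step, then $h_s=h_z+q\in[q,w)$.
It would then be an upper step to the left of $z$, contrary to the choice of $z$.

Let $x'$ arise from $x$ by exchanging the steps $s$ and $t$.
This lowers the points $s+1,\ldots,t$ by $w$.
The points $s+1,\ldots,z-1$ stay high, and the point $z$ becomes low.
The points $z+1,\ldots,t$ were low and now have height less than $-w$.
Therefore $x'$ has exactly one more low step than $x$.
Step $t$ of $x$ has height at least $-p$, so point $t+1$ has height at least $-w$ in both paths.
This shows that
\begin{equation}\label{eq:t}
 \text{$t+1$ is the first point of $x'$ to the right of $z$ with height at least $-w$.}
\end{equation}
Moreover, $x$ and $x'$ have equally many low $\D$-steps at positions $\geq z$.
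Indeed, if $t=z$, then the new low step is a $\U$-step.
If $t>z$, then the new low step is a $\D$-step, and the low step $t$ turns from $\D$ into $\U$.

We now define $c'$, distinguishing three cases.
We write $P'$ and $N'$ for the two runs of $(x',c')$.

\smallskip\noindent\emph{Case 1: There is an upper step.}
As $h_z(x)\geq q\geq p$, the point $z$ is not the first point of $P$.
Hence $s\in P$.
Step $z-1$ is a crossing of $x'$, and we put $c':=z-1$.
Then $P'$ is the part of $P$ to the left of $z$.
Step $s$ of $x'$ is a $\D$-step with height in $[0,w)$, and there is no upper step to its left.
So
\begin{equation}\label{eq:s}
 \text{$s$ is the first upper step of $(x',c')$ if there is one, and $s=c'$ otherwise.}
\end{equation}
The point $z+1$ is high, so $N'=\{z\}$, and $(x',c')$ has no lower step.
Neither the number of low $\D$-steps nor the number of crossings to the left of the mark has changed, so the rank is preserved.

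\smallskip\noindent\emph{Case 2: There is no upper step and $|P|\geq 2$.}
Again $z$ is not the first point of $P$, and we put $c':=z-1$.
Exactly as in Case~1, \eqref{eq:s} holds and the rank is preserved.
Now $N'=\{c\}\cup N$ has at least two points.
In $x'$ the steps $c,\ldots,t$ have height less than $q-w=-p$, and by the choice of $t$ there is no lower step to the right of $t$.
So $(x',c')$ has no lower step.

\smallskip\noindent\emph{Case 3: $P=\{c\}$.}
Here there is no upper step, so $z=c$.
As $c\neq1$, the point $c-1$ is low.
Hence $s=c-1$, and this $\U$-step has height in $[-p,0)$.
Let $c'$ be the last crossing of $x$ to the left of $c$, which is also a crossing of $x'$.
The run $N'$ consists of the low run of $x$ before $c$, the point $c$, and $N$.
Step $s$ is a lower step of $(x',c')$, and by the argument of Case~2 it is the last one.
The low step $s$ has turned from $\U$ into $\D$, and there is one crossing fewer to the left of the mark.
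So the rank is preserved.

\smallskip
In all cases $c'<z\leq n$, and we set $\Phi(x,c):=(x',c')$.

We next show that $\Phi$ is injective.
Suppose that $(x',c')$ is in its image.
If $(x',c')$ has a lower step, then Case~3 applied, $s$ is the last lower step, and $z=s+1$.
Otherwise Case~1 or~2 applied, $z=c'+1$, and $s$ is given by \eqref{eq:s}.
Then \eqref{eq:t} determines $t$.
Exchanging the steps $s$ and $t$ recovers $x$, and $c$ is the first crossing of $x$ at a position $\geq z$.

Finally, step $1$ of a path is a crossing if and only if it is a $\D$-step.
By \eqref{eq:real}, the same is true for step $n$.
So there are $\binom{n-1}{b-1}$ marked paths with mark $1$, and equally many with mark $n$.
The two sets in the lemma therefore have the same size, and $\Phi$ is a bijection.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:steps}--\ref{thm:johnson}}

From now on, $p$, $q$ and $w$ are again the integers defined in the introduction.

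\begin{proof}[Proof of Theorem~\ref{thm:steps}]
The number $j$ from \eqref{eq:j} satisfies $qj<p(e+1)\leq q(j+1)$, so $(e,j)$ is a cell.
By Lemma~\ref{lem:matching}~(i), each $x\in X^e$ is linked to a unique $y\in Y^j$, and $x\mapsto y$ is a bijection.
By Lemma~\ref{lem:link}~(i), the link is at the $(j-d(x)+1)$-th active step of $x$.
So the position $t$ in the definition of $f$ exists.

The active steps of $y$ to the left of $t$ are exactly the $\U$-steps of $x$ at the positions $2,\ldots,t-1$ with height in $[0,w)$.
By Lemma~\ref{lem:link}~(ii), the path $y$ is linked to a path in $X^{e+1}$ if and only if it has such a step, that is, if and only if $s>1$.
In that case the link is at $s$, and the path linked to $y$ at $s$ is $f(x)$.
Lemma~\ref{lem:matching} applies to the pair $(e+1,j)$, so every path in $X^{e+1}$ is linked to exactly one path in $Y^j$.
It follows that $f$ is a bijection from $X^e_*$ to $X^{e+1}$.
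By definition it changes exactly two positions.

If $q\nmid e+1$, then $p(e+1)<q(j+1)$, as $p$ and $q$ are coprime.
So $(e+1,j)$ is a cell, every $y\in Y^j$ is linked to a path in $X^{e+1}$, and $X^e_*=X^e$.
If $e+1=iq$, then $0<i<g$ and $j+1=ip$.
The path $y=\D^{ip}\U^{a}\D^{b-ip}$ lies in $Y^j$ and has $u(y)=e+1$.
By Lemma~\ref{lem:link} it is not linked to any path in $X^{e+1}$, so $X^e_*\neq X^e$.
For coprime $a$ and $b$ we have $q=a>e+1$, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Reflection in a vertical line interchanges the roles of $a$ and $b$, and it preserves the number of points below the line $y=0$.
We may therefore assume that $p\leq q$.

Let $G^m$ be the set of paths in $L$ in which exactly $m$ of the points $2,\ldots,n$ have height at most $0$.
Reversing a word rotates its path by $180^\circ$, so it maps $F^r$ bijectively onto $G^{n-1-r}$.
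Both operations preserve the number of positions in which two words differ.
As $w$ divides $n$, it suffices to construct for each $0\leq m\leq n-2$ an injection $\psi\colon G^m\to G^{m+1}$ that changes two positions and is surjective if and only if $w\nmid m+1$.

We apply Section~\ref{sec:Phi} with the step sizes $p$ and $q+\frac1{b+1}$, which satisfy \eqref{eq:real}.
The terms low, run, crossing and rank refer to these step sizes, whereas all heights in this proof are the original integer heights.
The modification lowers each point by less than $1$, and by a positive amount if the point comes after a $\D$-step.
So point $1$ is high, and any other point is low if and only if its height is at most $0$.
In particular, $G^m$ is the set of paths with $m$ low steps.

Consider a path $x$ with $\mu$ low steps, $\delta$ low $\D$-steps and $J\geq1$ crossings.
The ranks of its crossings, from left to right, are $\delta,\delta+1,\ldots,\delta+J-1$.
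Let
\[
 \sigma:=p(\mu-\delta)-q\delta=p\mu-w\delta
\]
be the total change of height along the low steps.
We split this sum according to the $J$ low runs.
Each of them begins at a height in $[-q,0]$.
The steps starting in the last low run lead to height $0$, and those starting in any other low run lead to a height in $[1,p]$.
So the last run contributes an amount in $[0,q]$, and each other run an amount in $[1,w]$.
This gives the following.
\begin{enumerate}[(a)]
\item We have $0\leq\sigma\leq wJ-p$.
\item If step $1$ is a crossing and $\mu<n-1$, then $\sigma>q$. Indeed, the first low run begins at height $-q$ and is not the last one.
\item If step $n$ is a crossing, then $\sigma\leq w(J-1)$, as the last run contributes $0$.
\end{enumerate}

Fix $0\leq m\leq n-2$ and put $\rho:=\lceil p(m+1)/w\rceil-1$, so that
\begin{equation}\label{eq:rho}
 w\rho<p(m+1)\leq w(\rho+1).
\end{equation}
Let $x\in G^m$.
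Then $p(m+1)=w\delta+\sigma+p$, so (a) gives $w\delta<p(m+1)\leq w(\delta+J)$.
By \eqref{eq:rho} we obtain $\delta\leq\rho\leq\delta+J-1$.
Hence $x$ has a unique crossing $c$ of rank $\rho$.
If $c=1$, then $\rho=\delta$, and (b) gives $p(m+1)>w(\rho+1)$, contradicting \eqref{eq:rho}.
So $\Phi(x,c)=(x',c')$ is defined, and we set $\psi(x):=x'$.
By Lemma~\ref{lem:Phi}, $x'$ lies in $G^{m+1}$ and differs from $x$ in exactly two positions.
The mark $c'$ is determined by $x'$, because it has rank $\rho$.
As $\Phi$ is injective, so is $\psi$.

Now let $x'\in G^{m+1}$ be arbitrary, with parameters $\delta'$, $J'$ and $\sigma'$, so that $p(m+1)=w\delta'+\sigma'$.
By Lemma~\ref{lem:Phi}, it lies in the image of $\psi$ if and only if it has a crossing $c'\neq n$ of rank $\rho$.
By (a) and \eqref{eq:rho} we have $\rho\leq\delta'+J'-1$.
If step $n$ is a crossing, then its rank is $\delta'+J'-1$, which exceeds $\rho$ by (c) and \eqref{eq:rho}.
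So $x'$ lies in the image if and only if $\delta'\leq\rho$.
By the definition of $\rho$, this means $w\delta'<p(m+1)$, that is, $\sigma'>0$.

If $\sigma'=0$, then $w$ divides $p(m+1)$, and hence $m+1$, as $p$ and $w$ are coprime.
Conversely, if $m+1=iw$, then $0<i<g$, and the path $\U^{a-iq}\D^{b}\U^{iq}$ lies in $G^{m+1}$ and has $\sigma'=0$.
So $\psi$ is surjective if and only if $w\nmid m+1$.
For coprime $a$ and $b$ we have $w=n>m+1$, so this always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may assume that $e\leq a-2$.
Consider the component of $H$ in which $x=x^e$.
By rule (L), the paths to be generated are $x^{e+1},\ldots,x^{a-1}$, and each arises from its predecessor by exchanging two steps $t_{i+1}$ and $t_i$.
The cell $c_{i_0}=(e,j)$ given by \eqref{eq:j} and the position $t=t_{i_0}$ can be found in time $\cO(n)$, and so can all later cells.
It therefore suffices to compute all $t_i$ with $i>i_0$ in total time and space $\cO(n)$ during the initialization.

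Think of a cursor that starts at $t$ and stops successively at $t_{i_0+1},t_{i_0+2},\ldots$, moving left under rule (L) and right under rule (R).
At the cell $(e',j')$, the current path is $x^{e'}$.
By Lemma~\ref{lem:perm} the cursor never stops twice at the same position, and it never reaches position $1$.

Let $v\in\{2,\ldots,n\}\setminus\{t\}$.
Until the cursor stops at $v$, step $v$ of the current path keeps its letter.
Its height drops by $w$ whenever the cursor passes over it to the left, and is unchanged otherwise.
Put $\lambda_v:=\lfloor h_v(x)/w\rfloor$.
By (L) and (R), the cursor stops on arriving at $v$ if and only if two conditions hold.
It must be moving left if $x_v=\U$ and right if $x_v=\D$, and it must have passed over $v$ to the left exactly $\lambda_v$ times.
Since the passes alternate in direction, this happens if and only if the total number of previous passes over $v$ equals
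\[
 \gamma_v:=\begin{cases}
  2\lambda_v & \text{if $v<t$ and $x_v=\U$},\\
  2\lambda_v-1 & \text{if $v<t$ and $x_v=\D$},\\
  2\lambda_v+1 & \text{if $v>t$ and $x_v=\U$},\\
  2\lambda_v & \text{if $v>t$ and $x_v=\D$}.
 \end{cases}
\]
Positions with $\gamma_v<0$ can thus be ignored, and we put $\gamma_1:=\gamma_t:=-1$.

A \emph{block of order $\ell\geq1$} is a maximal interval of positions $v$ with $\gamma_v\geq\ell$.
Blocks of different orders count as different, even if they are equal as sets.
The \emph{children} of a block of order $\ell$ are its positions $v$ with $\gamma_v=\ell$ and the blocks of order $\ell+1$ contained in it, listed from left to right.
Consecutive heights differ by less than $w$, so $\gamma_v\leq\gamma_{v-1}+3$ whenever $v-1,v\notin\{1,t\}$.
If $v\in\{2,t+1\}$ is a position other than $t$, then $h_v(x)<w$ and $\gamma_v\leq1$.
Hence at most three blocks begin at any position, and there are at most $3n$ blocks.
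All blocks and their lists of children can be built in time $\cO(n)$ by one scan from left to right that keeps the currently open blocks on a stack.

We simulate the cursor with a left stack and a right stack, whose items are single positions and blocks.
Initially they hold the positions with $\gamma_v=0$ and the blocks of order $1$ on the respective side of $t$, with the items nearest to the cursor on top.
To move left, we pop items from the left stack until we obtain a single position, which is the next stop.
For every block popped on the way, we push its children onto the right stack, the rightmost child first.
Moving right is symmetric.

This procedure maintains the following invariant.
Every position $v$ with $\gamma_v\geq0$ at which the cursor has not yet stopped belongs to exactly one item.
That item lies on the stack for its side of the cursor, and both stacks are sorted by distance from the cursor.
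A single position $v$ on a stack has been passed exactly $\gamma_v$ times, and all positions in a block of order $\ell$ on a stack have been passed exactly $\ell-1$ times.
Indeed, by the definition of $\gamma_v$ the cursor stops at the first single position that it meets, and it passes completely over every block that it meets before.
After this pass the children of such a block satisfy the invariant.
So the simulation is correct.
Every position and every block is pushed at most once, so it takes time and space $\cO(n)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Delete the first letter of each word in $L$, and read $\U$ as $1$ and $\D$ as $0$.
This maps the paths starting with $\U$ bijectively onto level $a-1$ of $Q_{n-1}$, and the paths starting with $\D$ onto level $a$.
A link at $t$ becomes an edge of $Q_{n-1}$ in direction $t-1$.
The components of $H$ are copies of $T_{a,b}$ with $n$ vertices each, so there are $\binom na/n=C_{a,b}$ of them.
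By Lemma~\ref{lem:perm}, each of them uses every direction exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
Put $b:=n-a$, and identify each word in $L$ with the set of positions of its letters $\U$.
Two words are then adjacent in $J(n,a)$ if and only if they differ in exactly two positions.
For each component of $H$, consider the cyclic sequence
\[
 (x^0,x^1,\ldots,x^{a-1},y^{b-1},y^{b-2},\ldots,y^0).
\]
By (L) and (R), the words $x^e$ and $x^{e+1}$ are adjacent, and so are $y^j$ and $y^{j+1}$.
The pairs $x^0,y^0$ and $x^{a-1},y^{b-1}$ are linked, because $(0,0)$ and $(a-1,b-1)$ are cells.
So the sequence is a cycle of length $n$ in $J(n,a)$.
As the components of $H$ partition $L$, these cycles partition the vertex set.
\end{proof}

\end{document}
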